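\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\newcommand{\real}{\mathbb R}
\newcommand{\complex}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\spec}{\operatorname{spec}}

\title[Angular momentum in large atoms]{The angular momentum distribution in large atoms: a proof by adding one electron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bjerg, Fournais, Hearnshaw and Solovej that the angular momentum occupation numbers of large neutral atoms obey the Thomas-Fermi law. The proof adds one electron to the ground state. It uses Thomas-Fermi theory only to leading order and needs no energy estimate at the precision of the Scott correction.
\end{abstract}

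\maketitle

\section{Introduction}

Madelung's rule prescribes the order in which atomic subshells are filled, and hence how many electrons of each angular momentum a neutral atom has. Bjerg, Fournais, Hearnshaw and Solovej \cite{BFHS} proved that in very large atoms these numbers are governed by Thomas-Fermi theory instead. This note gives a simpler proof of their theorem.

For each integer $Z\geq1$, let $\Psi=\Psi_Z$ be any normalized ground state of
$$
H_Z=\sum_{j=1}^Z\Big(-\Delta_j-\frac Z{|x_j|}\Big)+\sum_{1\leq i<j\leq Z}\frac1{|x_i-x_j|}
$$
on $\bigwedge^Z L^2(\real^3,\complex^2)$. Its one-particle density matrix $\gamma_\Psi$ has trace $Z$ and is defined by
$$
\langle\phi,\gamma_\Psi\phi\rangle=Z\int\Big|\int\overline{\phi(x)}\Psi(x,X)\,dx\Big|^2dX,
\qquad X=(x_2,\dots,x_Z).
$$
Arguments of wave functions include spin, and integrals over them include the spin sum. If $P_\ell$ is the projection in $L^2(\real^3,\complex^2)$ onto angular momentum $\ell$, then $\Tr[P_\ell\gamma_\Psi]$ is the expected number of electrons in that sector.

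Let $\rho$ be the Thomas-Fermi density of the neutral atom of charge one, and let $\Phi=|x|^{-1}-\rho*|x|^{-1}$ be its potential. Both are radial, and they are continuous and strictly positive away from the origin. They satisfy $\int\rho=1$ and $\Phi^{3/2}=3\pi^2\rho$, see \cite{LS,Lieb}. For $\lambda\geq0$ put
$$
\kappa(\lambda)=\frac1\pi\int_0^\infty\big(\Phi(r)-\lambda^2r^{-2}\big)_+^{1/2}\,dr,
$$
where $t_+=\max\{t,0\}$. Integrating first in $\lambda$ gives
\begin{equation}\label{eq:norm}
\int_0^\infty4\lambda\kappa(\lambda)\,d\lambda=\frac4{3\pi}\int_0^\infty\Phi(r)^{3/2}r^2\,dr=\int\rho=1.
\end{equation}

The function $\kappa$ goes back to Fermi \cite{Fermi}, and Jensen and Luttinger \cite{JL} compared his distribution with known electron configurations. Its derivation from the many-body problem is due to \cite{BFHS}. A single sector contributes about $Z^2$ to a total energy of order $Z^{7/3}$. The proof in \cite{BFHS} detects the sector through the total energy, which must therefore be known up to $o(Z^2)$. For this it combines a correlation estimate \cite{Lieb} with the upper bound from the proofs of the Scott correction \cite{SW,SS}. One-dimensional eigenvalue asymptotics and a Legendre transform then convert the energy of a sector into its occupation number.

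We prove the following statement without these four ingredients.

\begin{thm}\label{thm:main}
Let $\lambda\geq0$ and let $\ell=\ell_Z$ be non-negative integers with $Z^{-1/3}\ell_Z\to\lambda$. Then
\begin{equation}\label{eq:main}
\liminf_{Z\to\infty}\frac{\Tr[P_\ell\gamma_\Psi]}{2(2\ell+1)Z^{1/3}}\geq\kappa(\lambda).
\end{equation}
For $\ell_Z=\lceil\lambda Z^{1/3}\rceil$, equality holds for Lebesgue almost every $\lambda\geq0$.
\end{thm}

This contains \cite[Theorem 1.1]{BFHS}. The inequality also covers $\lambda=0$, for instance any fixed $\ell$, a case not treated there. Madelung's rule would give $(6^{1/3}-2\lambda)_+$ in place of $\kappa(\lambda)$; see \cite{BFHS} for the comparison.

The idea is to test one orbital at a time. Let $\phi$ be an approximate eigenfunction of the Thomas-Fermi mean-field operator with negative energy. Adding an electron in $\phi$ to $\Psi$ gives an approximate eigenvector of the $(Z+1)$-electron Hamiltonian, at an energy below its spectrum. This vector must be nearly zero, which means that $\phi$ was already occupied. Energies are thus compared on the scale $Z^{4/3}$ of a single electron, and leading order suffices. The only many-body results we quote are the HVZ theorem and the Lieb-Simon theorem on the distribution of the electron positions.

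Several of the devices have precedents. The closing application of Fatou's lemma is taken from \cite{BFHS}. Trial states with an added electron go back to Zhislin \cite{Zh}, and Lapa \cite{Lapa} used the ground state inequality $\langle O^*[H,O]\rangle\geq0$ to bound occupation numbers in lattice models. The positivity used in Lemma~\ref{lm:add} is a form of the standard bound $OO^*\leq OO^*+O^*O$ for cubic fermionic operators, compare \cite{Erdahl}. Lemma~\ref{lm:affinity} localizes an outer electron, as in the much finer estimates of \cite{SSS}. Coherent states are used as in \cite{Lieb}, here in the radial variable only.

\section{Thomas-Fermi approximation}

We draw two consequences from the following classical result, see \cite[Theorems III.1 and III.5]{LS} or \cite[Theorems 5.1 and 5.2]{Lieb}. A more recent treatment is \cite{FLS}.

\begin{thm}[Lieb-Simon]\label{thm:LS}
The sequence $N^{-7/3}\inf\spec H_N$ has a finite limit. Let $\Xi_N$ be normalized antisymmetric $N$-electron states with
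$$
\langle\Xi_N,H_N\Xi_N\rangle\leq\inf\spec H_N+o(N^{7/3}).
$$
Then for fixed $k$ and every bounded continuous $f$ on $\real^{3k}$,
$$
\big\langle\Xi_N,f(N^{1/3}x_1,\dots,N^{1/3}x_k)\,\Xi_N\big\rangle\to\int f\,\rho^{\otimes k}.
$$
\end{thm}

From now on we measure lengths in units of $h=Z^{-1/3}$ and energies in units of $Z^{4/3}$. This does not change $\Tr[P_\ell\gamma_\Psi]$, and it turns $H_Z$ into
$$
H=\sum_{j=1}^Z\Big(-h^2\Delta_j-\frac1{|x_j|}\Big)+\frac1Z\sum_{1\leq i<j\leq Z}\frac1{|x_i-x_j|}.
$$
Let $H^+$ be the same expression with the indices starting from $0$, so that there is one more electron. Let $E$ and $E^+$ be the infima of the spectra of $H$ and $H^+$ on antisymmetric functions. We have $H\Psi=E\Psi$ and
\begin{equation}\label{eq:split}
H^+=H-h^2\Delta_0-\Phi(x_0)+U(x_0),
\end{equation}
where
$$
U(x)=\frac1Z\sum_{j=1}^Z\frac1{|x-x_j|}-\int\frac{\rho(y)}{|x-y|}\,dy .
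$$
The first lemma says that the added electron feels only the potential $\Phi$. The second says that it is bound with negligible energy, if at all.

\begin{lm}\label{lm:field}
For every ball $B\subset\real^3$ we have $\int_B\|U(x)\Psi\|^2\,dx\to0$ as $Z\to\infty$.
\end{lm}

\begin{proof}
Put $u_y(x)=|x-y|^{-1}-(\rho*|\cdot|^{-1})(x)$. The map $y\mapsto u_y$ is bounded and continuous from $\real^3$ to $L^2(B)$, and $\int u_y\,\rho(y)\,dy=0$. Hence $f(y,y')=\int_Bu_yu_{y'}$ is bounded and continuous, with $\int f\rho^{\otimes2}=0$. Since $U=Z^{-1}\sum_ju_{x_j}$, the integral in question equals
$$
Z^{-1}\langle\Psi,f(x_1,x_1)\Psi\rangle+(1-Z^{-1})\langle\Psi,f(x_1,x_2)\Psi\rangle,
$$
which tends to zero by Theorem~\ref{thm:LS}.
\end{proof}

\begin{lm}\label{lm:affinity}
We have $E^+-E\to0$ as $Z\to\infty$.
\end{lm}

\begin{proof}
By the HVZ theorem \cite[Section XIII.5]{RS}, the essential spectrum of $H^+$ on antisymmetric functions is $[E,\infty)$. So we need only consider those $Z$ for which $E^+<E$, and then $H^+$ has a normalized ground state $\Xi$. Fix $R>0$ and a smooth real function $\chi=\chi(x_0)$ equal to $0$ for $|x_0|\leq R$ and to $1$ for $|x_0|\geq2R$. The function $\chi\Xi$ is antisymmetric in $x_1,\dots,x_Z$, and $H^+\geq H-|x_0|^{-1}$. Using $H^+\Xi=E^+\Xi$ and integrating by parts, we get
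$$
(E-E^+-R^{-1})\|\chi\Xi\|^2\leq\langle\chi\Xi,(H^+-E^+)\chi\Xi\rangle=h^2\big\||\nabla\chi|\,\Xi\big\|^2\to0 .
$$
Theorem~\ref{thm:LS} applies to $\Xi$ with $N=Z+1$. Indeed, raising the nuclear charge to $Z+1$ lowers the energy of $\Xi$, so in the original units
$$
\langle\Xi,H_{Z+1}\Xi\rangle\leq\inf\spec H_Z=\inf\spec H_{Z+1}+o(Z^{7/3}).
$$
Since $N/Z\to1$, it follows that $\|\chi\Xi\|^2\to\int\chi^2\rho>0$. Thus $\limsup(E-E^+)\leq R^{-1}$ for every $R$.
\end{proof}

\section{Many-body occupation numbers}

The next inequality is the heart of the proof. It holds for each fixed $Z\geq2$.

\begin{lm}\label{lm:add}
Let $\phi\in C_c^\infty(\real^3,\complex^2)$ be normalized and let $\varepsilon\leq E^+-E$. Put
$$
\Theta=\phi(x_0)\Psi(x_1,\dots,x_Z),\qquad F=(H^+-E-\varepsilon)\Theta,\qquad V=\frac{\Theta}{|x_0-x_1|}.
$$
Then
$$
(E^+-E-\varepsilon)^2\big(1-\langle\phi,\gamma_\Psi\phi\rangle\big)\leq\|F\|^2+2\|F\|\|V\|+Z^{-1}\|V\|^2 .
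$$
\end{lm}

\begin{proof}
Note that $\Theta$ lies in the Sobolev space $H^2$, so $F$ and $V$ are square integrable. Let $A$ be the orthogonal projection onto functions antisymmetric in all $Z+1$ variables. Let $T_j$ exchange $x_0$ and $x_j$, and write $T=T_1$. On functions antisymmetric in $x_1,\dots,x_Z$, such as $\Theta$ and $F$, we have $(Z+1)A=1-\sum_{j=1}^ZT_j$. Therefore
\begin{align*}
(Z+1)\|A\Theta\|^2&=1-Z\langle\Theta,T\Theta\rangle=1-\langle\phi,\gamma_\Psi\phi\rangle,\\
(Z+1)\|AF\|^2&=\|F\|^2-Z\langle F,TF\rangle .
\end{align*}
As $A$ commutes with $H^+$, we have $\|AF\|\geq(E^+-E-\varepsilon)\|A\Theta\|$. It remains to bound $-Z\langle F,TF\rangle$.

Since $H\Psi=E\Psi$, the function $G=F-Z^{-1}V$ equals $g(x_0,X)\Psi(x_1,X)$, where $X=(x_2,\dots,x_Z)$ and
$$
g(x_0,X)=\Big(-h^2\Delta_0-\frac1{|x_0|}-\varepsilon+\frac1Z\sum_{j=2}^Z\frac1{|x_0-x_j|}\Big)\phi(x_0).
$$
Because $g$ does not depend on $x_1$,
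$$
\langle G,TG\rangle=\int\Big|\int\overline{g(x,X)}\Psi(x,X)\,dx\Big|^2dX\geq0 .
$$
Substituting $G=F-Z^{-1}V$ and using that $T$ is self-adjoint and unitary, we obtain $-Z\langle F,TF\rangle\leq2\|F\|\|V\|+Z^{-1}\|V\|^2$.
\end{proof}

We now apply this to radial wave packets.

\begin{lm}\label{lm:lower}
The inequality \eqref{eq:main} holds whenever $h\ell\to\lambda\geq0$.
\end{lm}

\begin{proof}
For $q>0$ and $p\in\real$ let $\varepsilon(q,p)=p^2+\lambda^2q^{-2}-\Phi(q)$. The open set $\{\varepsilon<0\}$ has area $2\pi\kappa(\lambda)$. It therefore suffices to prove \eqref{eq:main} with $|K|/(2\pi)$ on the right, for any compact $K\subset\{\varepsilon<0\}$ of positive area $|K|$.

Fix a real $w\in C_c^\infty(-1,1)$ with $\int w^2=1$, and put $w_h(r)=h^{-1/4}w(r/\sqrt h)$. Let $Y_1,\dots,Y_M$, with $M=2(2\ell+1)$, be an orthonormal basis of the $\complex^2$-valued spherical harmonics of degree $\ell$. For $(q,p)\in K$ and $1\leq m\leq M$, consider
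$$
\phi(x)=\phi_{q,p,m}(x)=r^{-1}w_h(r-q)\,e^{ipr/h}\,Y_m(x/r),\qquad r=|x|.
$$
For large $Z$ these orbitals are smooth, normalized, and supported in a fixed compact subset of $\real^3\setminus\{0\}$, contained in a ball $B$. Write $\Av$ for the average $(M|K|)^{-1}\sum_m\int_Kdq\,dp$. Plancherel's theorem in $p$, followed by integration in $q$, gives $\sum_m\int_K|\phi\rangle\langle\phi|\,dq\,dp\leq2\pi hP_\ell$. Hence
$$
\frac{\Tr[P_\ell\gamma_\Psi]}{2(2\ell+1)Z^{1/3}}\geq\frac{|K|}{2\pi}\Av\langle\phi,\gamma_\Psi\phi\rangle,
$$
and we must show that the last average tends to $1$.

Take $\varepsilon=\varepsilon(q,p)$. Applying $-h^2\Delta-\Phi-\varepsilon$ to $\phi$ replaces $w_h$ by
$$
-h^2w_h''-2ihp\,w_h'+\Big(\frac{h^2\ell(\ell+1)}{r^2}-\frac{\lambda^2}{q^2}-\Phi(r)+\Phi(q)\Big)w_h .
$$
The first two terms have norm $O(\sqrt h)$. The bracket tends to zero uniformly for $|r-q|\leq\sqrt h$, by the continuity of $\Phi$. Thus, uniformly in $(q,p,m)$,
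\begin{equation}\label{eq:quasi}
\|(-h^2\Delta-\Phi-\varepsilon)\phi\|\to0 .
\end{equation}
Moreover $\sum_m|Y_m|^2=M/(4\pi)$, so with $C$ independent of $Z$,
\begin{equation}\label{eq:density}
\Av|\phi(x)|^2=\frac1{4\pi r^2|K|}\int_Kw_h(r-q)^2\,dq\,dp\leq C\,\mathbf 1_B(x).
\end{equation}

Let $F$ and $V$ be as in Lemma~\ref{lm:add}. By \eqref{eq:split}, \eqref{eq:quasi}, \eqref{eq:density} and Lemma~\ref{lm:field},
\begin{align*}
\Av\|F\|^2&\leq o(1)+2C\int_B\|U(x)\Psi\|^2\,dx\to0,\\
\Av\|V\|^2&\leq C\sup_y\int_B|x-y|^{-2}\,dx<\infty .
\end{align*}
By Lemma~\ref{lm:affinity} there is a $\mu>0$ such that $E^+-E-\varepsilon\geq\mu$ on $K$ for all large $Z$. Averaging Lemma~\ref{lm:add} and using the Cauchy-Schwarz inequality now gives $\Av\langle\phi,\gamma_\Psi\phi\rangle\to1$.
\end{proof}

Equality follows by counting all the electrons, as in \cite{BFHS}. For $\lambda>0$ let $n_Z(\lambda)$ be the quotient in \eqref{eq:main} with $\ell=\lceil\lambda Z^{1/3}\rceil$. It is constant on each interval $((\ell-1)h,\ell h]$, so
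$$
\int_0^\infty4\lambda\,n_Z(\lambda)\,d\lambda=\frac1Z\sum_{\ell=1}^\infty\frac{2\ell-1}{2\ell+1}\Tr[P_\ell\gamma_\Psi]\leq1 .
$$
Fatou's lemma and \eqref{eq:norm} yield
$$
\int_0^\infty4\lambda\Big(\liminf_{Z\to\infty}n_Z(\lambda)-\kappa(\lambda)\Big)\,d\lambda\leq0 .
$$
The integrand is non-negative by Lemma~\ref{lm:lower}, so it vanishes almost everywhere. This proves Theorem~\ref{thm:main}.\qed

\end{document}
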